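\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,cite}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Span}{span}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\begin{document}

\title[Chains of regular Darboux transformations]
{KPII: chains of regular Darboux transformations and total nonnegativity}
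\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darboux transformations between regular $(N_a,N_b)$-soliton solutions of the Kadomtsev--Petviashvili II equation are decomposed into elementary steps, under the condition that no intermediate solution is singular. Let $m=\min\{N_a,N_b\}$. Every regular soliton is created from the zero potential by at most $m$ binary steps, and any two with the same spectral parameters are connected by at most $2m-1$ steps. The latter bound is attained when $N_a+N_b\geq6m-4$. Regular transformations that cannot be split into two regular ones of lower rank exist for every rank, and a transformation of rank two may require $m$ regular steps. For chains of first order transformations the greatest necessary length is found exactly in all dimensions.
\end{abstract}
\maketitle

\section{Introduction and notation}
This article deals with the factorization of Darboux transformations between regular soliton solutions of the Kadomtsev--Petviashvili II (KPII) equation
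\begin{equation}
(u_{t}-6uu_{x_{1}}+u_{x_{1}x_{1}x_{1}})_{x_{1}}=-3u_{x_{2}x_{2}}.\label{KPII}
\end{equation}
These transformations, see \cite{MS}, act on the potential of the heat operator
\begin{equation}
\mathcal{L}=-\partial_{x_{2}}+\partial_{x_{1}}^{2}-u(x).\label{heat}
\end{equation}
An $(N_a,N_b)$-soliton potential is specified by $\No=N_a+N_b$ real spectral parameters and by an $N_b$-dimensional subspace of $\RR^{\No}$. It is regular when this subspace is totally nonnegative (TNN). For generic spectral parameters the converse was proved by Kodama and Williams \cite{KW}.

Boiti, Pempinelli and Pogrebkov \cite{BPP} expressed the binary Darboux transformations of such potentials through the Cauchy--Jost function. They divided them into types $A$, $B$ and $0$ and found the action of each type on the Grassmannian. They observed that this action need not preserve regularity, but that every regular soliton can be reached from zero by regular $A$- and $B$-transformations, which add the spectral parameters one at a time. This leaves open how many regular steps are needed, and whether a given transformation between two regular solitons splits into regular elementary ones.

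For the one-dimensional Schr\"odinger operator the second question is well understood. Andrianov and Sokolov \cite{AS,S} showed, for a wide class of potentials and under conditions on the spectrum, that a regular nonminimizable intertwining operator is a product of regular operators of orders one and two. For the heat operator, the relation between soliton formulas of Wronskian and of binary type is described in \cite{BPPP,CLM}, and binary transformations of higher rank in \cite{LM}. Pairs of nested TNN subspaces of consecutive dimensions are studied in \cite{BEW}. The closest result known to us is the theorem of Bloch and Karp \cite{BK}, which extends an example of Chevalier. It implies that for $1\leq k\leq l-2\leq\No-3$ there are TNN subspaces $V\subset W$ of dimensions $k$ and $l$ that cannot be joined by an increasing chain of $l-k$ TNN steps. It does not say how long a chain between them must be.

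Here we determine how long such chains can be. Put
\begin{equation}
m=\min\{N_a,N_b\}.\label{m}
\end{equation}
If singular intermediate solutions are admitted, a transformation of rank $s$ is a product of $s$ transformations of type $0$. We prove that the same is true for regular chains that start from the zero potential, so that $m$ steps create any regular soliton. Between two arbitrary regular solitons $2m-1$ steps suffice. This number is exact for $\No\geq6m-4$, and for $\No\geq10m-8$ it remains exact when all the transformations of \cite{BPP} are allowed. For all $N_a,N_b\geq2$ we construct a transformation of rank two that needs at least $m$ regular steps of type $0$, so the length is not bounded by any function of the rank. For first order transformations we obtain the exact worst case, $\min\{k+l,2\No-k-l\}$, where the theorem of \cite{BK} gives the lower bound $l-k+2$.

The plan is the following. In Sec.~\ref{solitons} we fix notation and collect the properties of TNN subspaces used later. In Sec.~\ref{CJ} we describe the transformations in terms of the Cauchy--Jost function and of the Grassmannian. The main results, Theorems~\ref{th1} and~\ref{th2}, are stated and proved in Sec.~\ref{chains}. Sec.~\ref{discussion} contains some consequences and the questions that remain open. Three lemmas of linear algebra are proved in Appendix~\ref{app}.

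\section{Solitons of the KPII equation and TNN subspaces}\label{solitons}
We keep mostly to the notation of \cite{BPP}. Fix real numbers $\ka_1<\dots<\ka_{\No}$, called the spectrum, and write
\begin{align}
&\ell(\la)x=\la x_1+\la^2x_2+\la^3x_3+\dots,\qquad R(\la)=\prod_{n=1}^{\No}(\la-\ka_n),\\
&\ka=\diag\{\ka_n\},\qquad e^{\ell x}=\diag\{e^{\ell(\ka_n)x}\},\qquad r=\diag\{R'(\ka_n)\},
\end{align}
where the number of times $x_j$ is finite. Let $\Ko$ be the $N_b\times\No$ matrix with entries $\ka_n^{j-1}$. The unit matrix is denoted by $E$ and the unit vectors by $e_n$.

Let $V\subset\RR^{\No}$ be spanned by the columns of an $\No\times N_b$ matrix $C$ of full rank, and let $\Delta_I(V)$ be the maximal minor of $C$ with the set of rows $I$. The soliton defined by $V$ is
\begin{equation}
u_V=-2\partial_{x_1}^2\log\tau_V,\qquad \tau_V(x)=\det\bigl(\Ko e^{\ell x}C\bigr).\label{tau}
\end{equation}
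The subspace is TNN if its nonzero minors $\Delta_I(V)$ have a common sign. It is totally positive (TP) if, in addition, none of them vanishes. By the Binet--Cauchy formula, $\tau_V$ has no real zeros when $V$ is TNN. The converse holds if enough times of the hierarchy are present \cite{BPPP}, and it holds with three times if the spectrum is generic \cite{KW}. Accordingly, \emph{regular} will mean TNN. The coordinate subspaces $\RR^I=\Span\{e_n:n\in I\}$ are regular and give $u=0$.

We call an index $n$ a \emph{loop} of $V$ if $v_n=0$ for all $v\in V$, and a \emph{coloop} if $e_n\in V$. The restriction to a set $T$ of coordinates is denoted by $V|_T$. The number of sign changes of a vector, zeros being ignored, is denoted by $\var v$. We use the following known facts.

First, the subspace
\begin{equation}
V^*=r^{-1}V^{\perp}\label{dual}
\end{equation}
is TNN (TP) if and only if $V$ is. Indeed, the signs of the entries of $r$ alternate, and alternating the signs in $V^\perp$ gives a subspace whose minors are those of $V$ with complementary indices \cite[Sec.~1]{Karp}. This duality exchanges $N_a$ and $N_b$ and reverses inclusions.

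Second, by the theorem of Gantmacher and Krein \cite{GK}, see \cite[Theorem~1.1]{Karp}, a TNN subspace $V$ satisfies
\begin{equation}
\var v\leq\dim V-1,\qquad 0\neq v\in V.\label{GK1}
\end{equation}
Applying this to $V^*$ we get
\begin{equation}
\var y\geq\dim V\quad\text{for every $y\in V^\perp$ without zero entries.}\label{GK2}
\end{equation}

Third, all minors of the matrix
\begin{equation}
g_\eps=\bigl(\eps^{(i-j)^2}\bigr)_{i,j=1}^{\No},\qquad 0<\eps<1,\label{g}
\end{equation}
are positive \cite{GK}. It maps TNN subspaces to TP ones, and $g_\eps\to E$ as $\eps\to0$.

Expansion of the minors shows that total nonnegativity is preserved if we delete the first or the last coordinate, or append a loop or a coloop as a new last coordinate. It is also preserved if we pass to the hyperplane $\{v\in V:v_j=0\}$, where $j$ is the first index that is not a loop. Finally, for $V\subset\RR^{\No}$ add a new first coordinate $0$ and a new last coordinate $\No+1$, and put
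\begin{equation}
\wh V=\RR\bigl(e_0+(-1)^{\dim V}e_{\No+1}\bigr)\oplus V.\label{hat}
\end{equation}
The nonzero minors of $\wh V$ are $\Delta_{\{0\}\cup J}(\wh V)=\Delta_{J\cup\{\No+1\}}(\wh V)=\Delta_J(V)$, so $\wh V$ is TNN together with $V$.

For subspaces of equal dimension we set
\begin{equation}
\rho(V,W)=\dim V-\dim(V\cap W).\label{rho}
\end{equation}
This is a metric. It is bounded by $m$ and is invariant under (\ref{dual}) and under $g_\eps$. The next three lemmas are proved in Appendix~\ref{app}. The first one is a form of the classical fact that elimination with a corner pivot preserves total nonnegativity of a matrix.

\begin{lemma}\label{pivot}
Let $V$ be TNN and let $j$ not be a loop. Suppose that either $i=j$, or $i$ is not a coloop and every index strictly between $i$ and $j$ is a loop or a coloop. Then $V'=\{v\in V:v_j=0\}\oplus\RR e_i$ is TNN and $\rho(V,V')\leq1$.
\end{lemma}

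\begin{lemma}\label{parity}
Let $U$ be TNN, and let $\xi\in U$ and $y\in U^\perp$ have the same support $S$. Let $p<q$ be elements of $S$ such that $P=\{p+1,\dots,q-1\}$ does not meet $S$. Suppose that for $n\in S$ we have $\xi_ny_n>0$ if $n\leq p$ and $\xi_ny_n<0$ if $n\geq q$. Then
\begin{equation}
(-1)^{\dim U|_P}=\sgn(\xi_p\xi_q).\label{par}
\end{equation}
\end{lemma}

\begin{lemma}\label{span}
Let $U_0,\dots,U_L$ be subspaces of equal dimension with $\rho(U_t,U_{t+1})\leq1$. Then
\begin{equation}
\dim\sum_{t=0}^LU_t-\dim\bigcap_{t=0}^LU_t\leq L+\rho(U_0,U_L).\label{sp}
\end{equation}
\end{lemma}

\section{Cauchy--Jost function and Darboux transformations}\label{CJ}
Introduce the row $z(\la)$ with entries $(\la-\ka_n)^{-1}$ and the column $h(\mu)$ with entries $1,\mu,\dots,\mu^{N_b-1}$. By \cite[Theorem~3.1]{BPP}, the Cauchy--Jost function of the soliton $V$ is
\begin{equation}
F_V(x,\la,\mu)=R(\la)e^{(\ell(\mu)-\ell(\la))x}\Bigl[\frac1{\mu-\la}+z(\la)G_V(x)h(\mu)\Bigr],\label{F}
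\end{equation}
where $G_V=e^{\ell x}C(\Ko e^{\ell x}C)^{-1}$. Let $F_V(x,\la,\ka)$ be the row with entries $F_V(x,\la,\ka_n)$, and let $F_V(x,\ka,\mu)$ be the analogous column. Let $\Phi_V(x)$ be the matrix whose $n$-th column is the value of $F_V(x,\ka,\mu)$ at $\mu=\ka_n$.

The following proposition gives the meaning of $\rho$. Formula (\ref{DT}) is a binary transformation of the vectorial type of \cite{LM}, and for $s=1$ it is the $0$-transformation of \cite{BPP}.

\begin{proposition}\label{prop}
Let $\dim V=\dim W=N_b$, $s=\rho(V,W)$ and $\tau_V(x)\tau_W(x)\neq0$. Then $F_W-F_V$, as a kernel in $\la$ and $\mu$, has rank $s$. There are constant matrices $a$ and $b$, of sizes $s\times\No$ and $\No\times s$, such that $arb=0$, $W=(E+bar)V$ and
\begin{equation}
F_W(x,\la,\mu)=F_V(x,\la,\mu)-F_V(x,\la,\ka)\,b\,\bigl(E+a\Phi_Vb\bigr)^{-1}a\,F_V(x,\ka,\mu).\label{DT}
\end{equation}
\end{proposition}

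\textsl{Proof.\/} The entries of $z$ are linearly independent, and so are those of $h$. By (\ref{F}) the rank of the kernel is therefore the rank of $G_W-G_V$. We have $\Ko G_V=\Ko G_W=E$, and the ranges of $G_V$ and $G_W$ are $e^{\ell x}V$ and $e^{\ell x}W$. Hence $\Ko$ maps $e^{\ell x}(V\cap W)$ bijectively onto the null space of $G_W-G_V$. This proves the first statement.

Complete a basis of $V\cap W$ by vectors $v_1,\dots,v_s$ to a basis of $V$, and by $w_1,\dots,w_s$ to a basis of $W$. Choose $a$ so that $ar$ annihilates $V\cap W$ and sends both $v_i$ and $w_i$ to the $i$-th unit vector. Let $b$ have the columns $w_i-v_i$. Then $arb=0$, and $\wt C=(E+bar)C$ spans $W$.

Put $M=\Ko e^{\ell x}C$, $\wt M=\Ko e^{\ell x}\wt C$ and $\Pi=CM^{-1}\Ko e^{\ell x}$. From (\ref{F}),
\begin{align*}
&F_V(x,\ka,\mu)=rCM^{-1}h(\mu)e^{\ell(\mu)x},\qquad \Phi_V=r\Pi,\\
&F_V(x,\la,\ka)=-R(\la)e^{-\ell(\la)x}z(\la)e^{\ell x}(E-\Pi).
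\end{align*}
We have $\det\wt M=\det M\,\det(E+a\Phi_Vb)$, so the inverse in (\ref{DT}) exists. Since $CM^{-1}\wt M=C+\Pi barC$, multiplication by $\wt M$ verifies the identity
\begin{equation*}
\wt C\wt M^{-1}=CM^{-1}+(E-\Pi)\,b\,(E+a\Phi_Vb)^{-1}arCM^{-1}.
\end{equation*}
Its substitution in (\ref{F}) gives (\ref{DT}). $\blacksquare$

We call $\rho(V,W)$ the \emph{rank} of the transformation $V\to W$. Conversely, every $0$-transformation of \cite{BPP} acts on $V$ by an invertible rank one perturbation of $E$. Thus the $0$-transformations are exactly the pairs with $\rho(V,W)\leq1$.

The other two types of \cite{BPP} add a real point $c$ to the spectrum $\Sigma$. We label coordinates by points of the spectrum, always taken in their order on the real line. The action $V\to\wt V$ found in \cite[Sec.~5]{BPP} then reads
\begin{align}
A:\quad&\dim\wt V=\dim V,&&\wt V|_\Sigma=V;\label{A}\\
B:\quad&\dim\wt V=\dim V+1,&&\{v\in\wt V:v_c=0\}|_\Sigma=(\ka-c)^{-1}V.\label{B}
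\end{align}
The inverse transformations remove a point from the spectrum. On $\Sigma$ the new matrix $r$ equals $(\ka-c)r$, so the duality (\ref{dual}) exchanges (\ref{A}) and (\ref{B}).

We shall also need the classical first order transformation \cite{MS}. The function $\tau_V$ is the $x_1$-Wronskian of the functions $f_j=\sum_nC_{nj}e^{\ell(\ka_n)x}$, and the Jost solution is
\begin{equation*}
\varphi_V(x,\mu)=\Wr\bigl(f_1,\dots,f_{N_b},e^{\ell(\mu)x}\bigr)/\tau_V(x).
\end{equation*}
If $W=V\oplus\RR w$, then
\begin{equation}
\tau_W=\tau_V\chi,\qquad u_W=u_V-2\partial_{x_1}^2\log\chi,\qquad\chi=\sum_nw_n\varphi_V(x,\ka_n).\label{first}
\end{equation}
So first order transformations and their inverses correspond to inclusions of codimension one. An inclusion of codimension $j$ corresponds to a Darboux--Crum transformation of order $j$.

\section{Chains of regular Darboux transformations}\label{chains}
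\begin{definition}
A chain of transformations is regular if all its members are TNN. For TNN subspaces $V,W\subset\RR^{\No}$ of equal dimension, $d(V,W)$ is the least number of steps in a regular chain of $0$-transformations from $V$ to $W$.
\end{definition}
Clearly $d\geq\rho$, with equality exactly when (\ref{DT}) is a product of $s$ regular transformations of rank one.

\begin{theorem}\label{th1}
Let $N_a,N_b\geq1$, and let all subspaces have dimension $N_b$.

{\rm(i)} For all TNN subspaces $V,W$ and every set $I$ of $N_b$ indices,
\begin{equation}
d(V,\RR^I)=\rho(V,\RR^I)\leq m,\qquad d(V,W)\leq2m-1.\label{upper}
\end{equation}
If $V$ is TP, then $d(V,\RR^I)=m$.

{\rm(ii)} For every $s$ with $2\leq s\leq m$ there are TP subspaces $V,W$ with
\begin{equation}
\rho(V,W)=s,\qquad d(V,W)\geq m.\label{lower}
\end{equation}

{\rm(iii)} If $\No\geq6m-4$, there are TP subspaces $V,W$ with $\rho(V,W)=m$ such that no TNN subspace $U$ satisfies both $\rho(V,U)<m$ and $\rho(U,W)<m$. For these subspaces $d(V,W)=2m-1$.

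{\rm(iv)} If $\No\geq10m-8$, the pair in {\rm(iii)} can be chosen so that every regular chain from $V$ to $W$ made of transformations of types $A$, $B$, $A^{-1}$, $B^{-1}$ and $0$ has at least $2m-1$ steps. Here the chain starts and ends with the given spectrum, and the added points are arbitrary.
\end{theorem}

\begin{remark}
TP subspaces have no loops or coloops. Thus in {\rm(ii)--(iv)} both solitons depend on all $\No$ spectral parameters. The examples exist for every spectrum.
\end{remark}

All statements are invariant under (\ref{dual}), so in the proofs we assume that $N_b=m\leq N_a$.

\textsl{Proof of\/} (i). Let $V\neq\RR^I$. Then some $i\in I$ is not a coloop of $V$, and some $j\notin I$ is not a loop. Choose such a pair with the least $|i-j|$. By minimality, an index between them is a coloop if it lies in $I$, and a loop otherwise. The subspace $V'$ of Lemma~\ref{pivot} is therefore TNN. It contains $V\cap\RR^I$ and the new vector $e_i$, so $\rho(V',\RR^I)=\rho(V,\RR^I)-1$. Induction gives the first relation in (\ref{upper}). If $V$ is TP, its restriction to the $N_a\geq m$ coordinates outside $I$ is injective, and so $\rho(V,\RR^I)=m$.

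Next, let $V$ contain $e_1,\dots,e_{i-1}$ but not $e_i$, where $i\leq m-1$. Take the least $j\geq i$ that is not a loop. Lemma~\ref{pivot} gives, in one step, a TNN subspace containing $e_1,\dots,e_i$. Thus at most $m-1$ steps lead from $V$ to a TNN subspace containing $e_1,\dots,e_{m-1}$. The same holds for $W$. The two resulting subspaces differ by at most one step, so $d(V,W)\leq2m-1$. $\blacksquare$

\textsl{Proof of\/} (ii). Put $k=m-s$. For $i=1,\dots,k$ write $i'=2k+3-i$ and
\begin{equation}
\xi^{(i)}=e_i+(-1)^{k-i}e_{i'},\qquad y^{(i)}=e_i-(-1)^{k-i}e_{i'}.
\end{equation}
Let $Q=\Span\{\xi^{(i)}\}$. Since $\No\geq2m=2k+2+(s-2)+s$, there are disjoint sets $J$ and $J'$ of indices greater than $2k+2$ with $|J|=s-2$ and $|J'|=s$. Define
\begin{equation}
V_0=Q\oplus\Span\{e_{k+1},e_{k+2}\}\oplus\RR^{J},\qquad W_0=Q\oplus\RR^{J'}.\label{nest}
\end{equation}
These subspaces arise from $\RR^2$ and from $\{0\}\subset\RR^2$ by applying (\ref{hat}) $k$ times and then appending loops and coloops. Hence they are TNN. Both have dimension $m$, and $V_0\cap W_0=Q$, so that $\rho(V_0,W_0)=s$.

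Suppose that $V_0=U_0,\dots,U_L=W_0$ is a regular chain with $L<m$. Let $X$ be the intersection and $Z$ the sum of all the $U_t$. Then $X\subset Q$ and $Z\supset V_0+W_0$. Since $\dim(V_0+W_0)-\dim Q=2s$, Lemma~\ref{span} gives
\begin{equation}
\dim(Q/X)+\dim\bigl(Z/(V_0+W_0)\bigr)\leq L-s<k.\label{count}
\end{equation}
For $\alpha\in\RR^k$ put $\xi=\sum\alpha_i\xi^{(i)}$ and $y=\sum\alpha_iy^{(i)}$. We always have $\xi\in Q$ and $y\perp V_0+W_0$. By (\ref{count}), the requirements $\xi\in X$ and $y\perp Z$ amount to fewer than $k$ linear conditions on $\alpha$. So they are satisfied by some $\alpha\neq0$.

For this $\alpha$ we have $\xi_iy_i=\alpha_i^2$ and $\xi_{i'}y_{i'}=-\alpha_i^2$. Let $p$ be the largest index with $\alpha_p\neq0$, and let $P=\{p+1,\dots,p'-1\}$. Lemma~\ref{parity}, with $q=p'$, applies to every $U_t$ with the same vectors $\xi$ and $y$. So the parity of $\dim U_t|_P$ does not depend on $t$. One step changes this dimension by at most one, and hence it is constant. But by (\ref{nest}),
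\begin{equation*}
\dim V_0|_P=k-p+2,\qquad\dim W_0|_P=k-p.
\end{equation*}
This contradiction shows that $d(V_0,W_0)\geq m$.

The TNN subspaces form a compact set, and the condition $\rho\leq1$ is closed. So the set of pairs with $d\leq m-1$ is closed. For small $\eps$ the TP subspaces $g_\eps V_0$ and $g_\eps W_0$ therefore satisfy (\ref{lower}). $\blacksquare$

\textsl{Proof of\/} (iii). Now let $V_0$ be an $m$-dimensional TP subspace in the odd coordinates, extended by zero to the even ones. Let $W_0$ be defined in the same way with odd and even exchanged. Then $V_0\cap W_0=\{0\}$.

We first estimate sign changes. Take nonzero $v\in V_0$ and $w\in W_0$, a set $T$ of at least $\No-\nu$ indices, and invertible diagonal matrices $D,D'$ acting on $\RR^T$. The vector $v$ vanishes at no more than $m-1$ odd indices, and $w$ at no more than $m-1$ even ones. Discard these indices and those outside $T$. Of the $\No-1$ pairs $(n,n+1)$, at least $\No-1-2\nu-4(m-1)$ contain no discarded index. On each of these pairs exactly one of the two vectors $Dv|_T\pm D'w|_T$ changes sign. Thus
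\begin{equation}
\max_{\pm}\var\bigl(Dv|_T\pm D'w|_T\bigr)\geq\frac{\No-1}{2}-\nu-2(m-1).\label{osc}
\end{equation}

Suppose that a TNN subspace $U$ has $\rho(V_0,U)<m$ and $\rho(U,W_0)<m$. Then it contains nonzero vectors $v\in V_0$ and $w\in W_0$. By (\ref{GK1}), $\var(v\pm w)\leq m-1$. Now (\ref{osc}) with $\nu=0$ and $D=D'=E$ gives $\No\leq6m-5$, contrary to the hypothesis.

By compactness, the pairs for which such a $U$ exists form a closed set. So no such $U$ exists for $V=g_\eps V_0$ and $W=g_\eps W_0$ when $\eps$ is small. In a regular chain of $L\leq2m-2$ steps, the member with number $\lfloor L/2\rfloor$ would be such a $U$. Hence $d(V,W)\geq2m-1$, and equality follows from (i). $\blacksquare$

\textsl{Proof of\/} (iv). We keep the same $V_0$ and $W_0$. Suppose that for a sequence $\eps\to0$ there are regular chains $U_0,\dots,U_L$ from $g_\eps V_0$ to $g_\eps W_0$ with $L\leq2m-2$. A chain ends with the spectrum with which it started. So each point $c$ that is added or removed occurs in at least two steps, and there are at most $m-1$ such points.

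Let $2\gamma$ be the least distance between two of the $\ka_n$. Let $T$ be the set of $n$ such that $|\ka_n-c|\geq\gamma$ for all these $c$. Each $c$ excludes at most one index, so $|T|\geq\No-(m-1)\geq m$. The points $\ka_n$ with $n\in T$ stay in the spectrum throughout the chain. Passing to a subsequence, we may assume that $T$ and $L$ do not depend on $\eps$. The matrices
\begin{equation}
\Bigl(\frac{\ka-c}{1+|c|}\Bigr)^{\pm1},\label{D}
\end{equation}
restricted to $T$, lie in a fixed compact set of invertible diagonal matrices.

By (\ref{A}) and (\ref{B}), for each step there is a matrix $D_t$, equal to $E$ or of the form (\ref{D}), such that $U_{t+1}|_T$ contains a subspace of codimension at most one in $D_t(U_t|_T)$. The same is true when the chain is read backwards. The spaces $U_0|_T$ and $U_L|_T$ have dimension $m$, because $U_0$ and $U_L$ are TP.

Put $j=\lfloor L/2\rfloor$, so that $j\leq m-1$ and $L-j\leq m-1$. It follows that $U_j|_T$ contains vectors $Dv|_T$ and $D'w|_T$, where $v\in g_\eps V_0$ and $w\in g_\eps W_0$ are unit vectors, and $D,D'$ are products of at most $m-1$ matrices (\ref{D}). Since $\dim U_j\leq m+j\leq2m-1$, inequality (\ref{GK1}) gives
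\begin{equation*}
\var\bigl(Dv|_T\pm D'w|_T\bigr)\leq2m-2.
\end{equation*}
Along a subsequence, $v$ and $w$ tend to unit vectors of $V_0$ and $W_0$, and $D$ and $D'$ tend to invertible matrices. An upper bound on the number of sign changes survives in the limit. Then (\ref{osc}) with $\nu=m-1$ gives $\No\leq10m-9$, a contradiction. $\blacksquare$

Taking $N_b=m=s$ in (iii), we obtain the following.
\begin{corollary}\label{cor1}
For every $s\geq2$ there is a binary Darboux transformation of rank $s$ between two regular $(5s-4,s)$-solitons that is not a product of two regular transformations of the form {\rm(\ref{DT})} of lower rank.
\end{corollary}

\subsection{First order transformations}
For TNN subspaces $V,W\subset\RR^{\No}$ of arbitrary dimensions, let $\delta(V,W)$ be the least number of steps in a regular chain of transformations (\ref{first}) and their inverses from $V$ to $W$. The subspaces $\{0\}$ and $\RR^{\No}$, both of which give $u=0$, are allowed in the chain. Each step changes the dimension by one. Therefore
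\begin{equation}
\delta(V,W)\geq\dim(V+W)-\dim(V\cap W),\label{triv}
\end{equation}
and the two sides have the same parity. If the right hand side is $0$ or $1$, equality holds. All other cases are covered by the next theorem.

\begin{theorem}\label{th2}
Any TNN subspaces $V,W\subset\RR^{\No}$ of dimensions $k$ and $l$ satisfy
\begin{equation}
\delta(V,W)\leq\min\{k+l,\ 2\No-k-l\}.\label{del}
\end{equation}
Let $n$ be an integer with $\max\{0,k+l-\No\}\leq n\leq\min\{k,l\}$ and $k+l-2n\geq2$. Then equality in {\rm(\ref{del})} is attained by a pair of TP subspaces with $\dim(V\cap W)=n$.
\end{theorem}

\textsl{Proof.\/} As noted in Sec.~\ref{solitons}, every nonzero TNN subspace has a TNN hyperplane. So there is a regular chain of $k+l$ steps through $\{0\}$. By duality there is one of $2\No-k-l$ steps through $\RR^{\No}$. This proves (\ref{del}).

For the lower bound we find all TNN subspaces that are one step away from a subspace $\wh U$ of the form (\ref{hat}). Denote the two added indices by $0$ and $\omega$, and call the other indices inner. Put $f=\dim U$ and $\xi=e_0+(-1)^fe_\omega$.

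Let $U'\supset\wh U$ be TNN of dimension $f+2$, and suppose that $e_0\notin U'$. Then $e_\omega\notin U'$ as well. Complete $\xi$ to a basis of $U'$ by $f+1$ vectors that vanish at $0$. Their inner parts are linearly independent, since $e_\omega\notin U'$. Hence $\Delta_{\{0\}\cup J}(U')\neq0$ for some set $J$ of $f+1$ inner indices. Expanding along the column $\xi$, we get
\begin{equation*}
\Delta_{J\cup\{\omega\}}(U')=(-1)^{f+1}(-1)^f\Delta_{\{0\}\cup J}(U'),
\end{equation*}
which is impossible. So $U'=\RR e_0\oplus U\oplus\RR e_\omega$.

Let $U'\subset\wh U$ be TNN of dimension $f$. In a matrix spanning $U'$, row $\omega$ equals $(-1)^f$ times row $0$. If these rows are nonzero, then $\Delta_{\{0\}\cup J}(U')\neq0$ for some set $J$ of $f-1$ inner indices. Again $\Delta_{J\cup\{\omega\}}(U')=-\Delta_{\{0\}\cup J}(U')$, which is impossible. So $U'=U$.

In both cases the restriction of $U'$ to the inner coordinates is $U$. Now take a shortest regular chain from $\wh V$ to $\wh W$, where $V\neq W$, and delete the coordinates $0$ and $\omega$. We get a regular chain from $V$ to $W$, possibly with repetitions. Its first and last steps are repetitions, by what was just shown. They are distinct steps, because $V\neq W$. Hence
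\begin{equation}
\delta(\wh V,\wh W)\geq\delta(V,W)+2,\qquad V\neq W.\label{plus2}
\end{equation}
Deleting a last coordinate shows in the same way that appending loops or coloops to $V$ and $W$ cannot decrease $\delta$.

Put $p=k-n$, $q=l-n$, $n'=\No-p-q-n$ and $j=\min\{n,n'\}$. The right hand side of (\ref{del}) equals $p+q+2j$.

Let $p+q$ be even. Start with two complementary coordinate subspaces of $\RR^{p+q}$, of dimensions $p$ and $q$. For them $\delta\geq p+q$ by (\ref{triv}). Apply (\ref{hat}) to both of them $j$ times. Their dimensions have equal parity, so each time the same vector is added to both. Then append $n-j$ common coloops and $n'-j$ common loops. The resulting TNN subspaces $V_0,W_0\subset\RR^{\No}$ have dimensions $k$ and $l$, and their intersection has dimension $n$. By (\ref{plus2}), $\delta(V_0,W_0)\geq p+q+2j$.

Let $p+q\geq3$ be odd. By symmetry we may assume $q\geq1$. Perform the same construction with $q-1$ in place of $q$. Then append one more coordinate, a loop for $V_0$ and a coloop for $W_0$. The dimensions are as required, and $\delta(V_0,W_0)\geq p+q-1+2j$. Since $\delta$ has the parity of $p+q$, again $\delta(V_0,W_0)\geq p+q+2j$.

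By compactness, the pairs joined by a regular chain of at most a given length form a closed set. So for small $\eps$ the bound holds also for the TP pair $g_\eps V_0$, $g_\eps W_0$. $\blacksquare$

The case $n=k$, $l=k+2$ gives the following.
\begin{corollary}\label{cor2}
For every $k\geq1$ and $\No\geq2k+2$ there is a second order Darboux--Crum transformation between regular solitons, with $N_b=k$ and $N_b=k+2$, for which the shortest regular chain of first order transformations has $2k+2$ steps. No regular chain is shorter than the one through the zero potential.
\end{corollary}

\begin{remark}
For $k=1$ and $\No=4$ the pair constructed above is
\begin{equation*}
\RR(e_1+e_4)\subset\Span\{e_1+e_4,\,e_2,\,e_3\}.
\end{equation*}
This is an instance of the known obstruction to completing a nonnegative flag, see \cite{BK}. The new points are that the obstruction accumulates under iteration, by {\rm(\ref{plus2})}, and that it also obstructs binary transformations, by Lemmas~{\rm\ref{parity}} and~{\rm\ref{span}}.
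\end{remark}

\section{Discussion}\label{discussion}
It was shown in \cite{BPP} that regular Darboux transformations generate all regular solitons. Theorem~\ref{th1} makes this statement quantitative and extends it to arbitrary pairs of solitons. Starting from the zero potential, regularity costs no extra steps of type $0$. The least number of them that creates $V$ is $\min_I\rho(V,\RR^I)\leq m$. Between two nontrivial solitons regularity can raise the number of steps from $m$ to $2m-1$, or from two to at least $m$.

Corollary~\ref{cor1} shows that the regular transformations (\ref{DT}) do not reduce, with additive ranks, to blocks of bounded rank. This contrasts with the reduction to orders one and two for the Schr\"odinger operator \cite{AS,S}.

The lower bounds can also be stated for matrices. Under the usual identification \cite{P} of $N_a\times N_b$ matrices with a chart of the Grassmannian, $\rho$ becomes the rank of the difference. So by Theorem~\ref{th1}(ii), for $m\geq2$ there are two totally positive matrices with difference of rank two that cannot be joined by fewer than $m$ rank one changes through totally nonnegative matrices.

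Two questions are not settled here. The first is the greatest value of $d$ for $2m\leq\No<6m-4$. We have shown only that it lies between $m$ and $2m-1$, and we do not claim that the thresholds in (iii) and (iv) are the best possible. The second is the greatest value of $d$ among transformations of a fixed rank $s$ with $2\leq s<m$. It lies between the same two bounds, so its growth in $m$ is linear, but the exact constant is unknown to us.

\appendix
\section{Proof of Lemmas \ref{pivot}, \ref{parity} and \ref{span}}\label{app}

\textsl{Proof of Lemma\/}~\ref{pivot}. Let $H=\{v\in V:v_j=0\}$. It is a hyperplane of $V$, and $e_i\notin H$. So $\dim V'=\dim V$ and $\rho(V,V')\leq1$.

A nonzero minor of $V'$ has the set of rows $J\cup\{i\}$ with $i,j\notin J$. Use the basis of $V'$ formed by $e_i$ and a basis of $H$. Use the basis of $V$ formed by a vector with $v_j=1$ and the same basis of $H$. Then
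\begin{align*}
\Delta_{J\cup\{i\}}(V')&=(-1)^{|\{n\in J:\,n<i\}|}\Delta_J(H),\\
\Delta_{J\cup\{j\}}(V)&=(-1)^{|\{n\in J:\,n<j\}|}\Delta_J(H).
\end{align*}
If these minors are nonzero, then $J$ contains all coloops and no loops of $V$ lying between $i$ and $j$. So the ratio of the two minors does not depend on $J$, and $V'$ is TNN. $\blacksquare$

\textsl{Proof of Lemma\/}~\ref{parity}. In a matrix spanning $U$, choose $\dim U|_P$ independent rows with indices in $P$. Extend them to a maximal independent set $B$ of rows, so that $|B\cap P|=\dim U|_P$. Put $T=B\setminus S$ and $f=|B\cap S|$.

The subspace $H=\{v\in U:v|_T=0\}$ has dimension $f$, and its restriction to $S$ is injective. For $n\in S$ let $\sigma_n=(-1)^{|\{t\in T:\,t<n\}|}$, and let $\sigma=\diag\{\sigma_n\}$. Take a basis of $U$ whose first $|T|$ vectors form the unit matrix on $T$ and whose other vectors span $H$. Moving the rows $T$ to the top, we get for every $J\subset S$ with $|J|=f$
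\begin{equation*}
\Delta_{J\cup T}(U)=(-1)^{f|T|}\Delta_J\bigl(\sigma H|_S\bigr).
\end{equation*}
So $\sigma H|_S$ is TNN. It contains $\xi'=\sigma\xi|_S$, because $\xi$ vanishes on $T$. It is orthogonal to $y'=\sigma y|_S$, because $y$ is supported in $S$. Neither vector has zero entries, and (\ref{GK1}) and (\ref{GK2}) give
\begin{equation*}
\var\xi'\leq f-1<\var y'.
\end{equation*}
The signs of $\xi'$ and $y'$ agree for $n\leq p$ and are opposite for $n\geq q$. So their sign changes are at the same places, except between $p$ and $q$, where exactly one of them changes sign. By the inequality it is $y'$, and hence $\xi'_p\xi'_q>0$. Since $\sigma_p\sigma_q=(-1)^{|T\cap P|}=(-1)^{|B\cap P|}$, this is (\ref{par}). $\blacksquare$

\textsl{Proof of Lemma\/}~\ref{span}. Let $X_t$ and $Z_t$ be the intersection and the sum of $U_0,\dots,U_t$, and let $\rho_t=\rho(U_0,U_t)$. The numbers
\begin{equation*}
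\beta=\dim X_t-\dim X_{t+1},\qquad\zeta=\dim Z_{t+1}-\dim Z_t
\end{equation*}
are equal to $0$ or $1$. It is enough to prove that $\beta+\zeta\leq1+\rho_{t+1}-\rho_t$, since summation over $t$ then gives (\ref{sp}).

This is clear if $U_{t+1}=U_t$. Otherwise $H=U_t\cap U_{t+1}$ is a hyperplane in both subspaces. Put
\begin{align*}
\beta'&=\dim(U_0\cap U_t)-\dim(U_0\cap H),\\
\theta&=\dim(U_0\cap U_{t+1})-\dim(U_0\cap H).
\end{align*}
Both numbers are $0$ or $1$, and $\rho_{t+1}-\rho_t=\beta'-\theta$. If $\beta=1$, some vector of $X_t\subset U_0\cap U_t$ is not in $H$, so $\beta'=1$. If $\theta=1$, then $U_{t+1}\subset H+U_0\subset Z_t$, so $\zeta=0$. Thus $\beta\leq\beta'$ and $\zeta\leq1-\theta$, which gives the required inequality. $\blacksquare$

\end{document}
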